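\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\hX}{\widehat X}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\title{Faithful tropicalization of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

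\begin{document}

\begin{abstract}
We extend the theorem of Cueto, H\"abich and Werner on the Grassmannian of planes to all Grassmannians, to flag varieties of consecutive ranks, and to the complete flag variety of every split semisimple group. The extension concerns the planar part of the tropicalization: the union of the Weyl group translates of its totally nonnegative part, boundary strata included. Over this set the tropicalization map has a canonical continuous section, and the Berkovich space strongly deformation retracts onto it along the fibers. For the Grassmannian of planes, the planar part is the whole tropicalization. In type $A$ we determine all flag varieties that have a section over the planar part, and all that have a global one.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how much of a tropical flag variety can be realized inside the associated Berkovich space. We work over a field $K$ that is complete for a non-Archimedean absolute value, possibly trivial. Coordinates on a projective variety $X$ give a continuous surjection $\trop\colon X^{\an}\to\cT X$ onto a compactified polyhedral complex, and Payne~\cite{Pay} showed that $X^{\an}$ is the inverse limit of these complexes. A single tropicalization is called \emph{faithful} if $\trop$ has a continuous section. For curves, such questions were studied by Baker, Payne and Rabinoff~\cite{BPR}.

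Our starting point is the theorem of Cueto, H\"abich and Werner~\cite[Theorem 1.1]{CHW} that the Pl\"ucker tropicalization of $\Gr(2,n)$ is faithful. Draisma and Postinghel~\cite{DP} gave a second proof and treated further examples. Gubler, Rabinoff and Werner~\cite{GRW16} showed that a subvariety of a torus has a continuous section over the locus of tropical multiplicity one. By work of Corey~\cite{Cor}, this applies to the open part of $\Gr(3,7)$ in residue characteristic zero, whereas Corey and Luber~\cite{CL} found a disconnected initial degeneration of $\Gr(3,8)$. Continuity across torus orbits is a separate problem, and it can fail even with multiplicity one~\cite{GRW17}. A polyhedral sufficient condition is given in~\cite{GRW17}, but already for $\Gr(2,n)$ its verification uses the tree combinatorics of~\cite{CHW}.

Every tree can be drawn in the plane. Consequently $\cT\Gr(2,n)$ is covered by the permutations of its totally nonnegative part~\cite{SW}. We show that this property accounts for the existence of the section, in any rank and any Lie type. Let $X=G/P$ be a flag variety of a split semisimple group with Weyl group $W$, tropicalized by its generalized Pl\"ucker coordinates. In type $A$ these are the usual Pl\"ucker coordinates on the variety $\Fl(D;n)$ of flags in $K^n$ with set of dimensions $D$. Let $\cT_{\geq0}X$ be the closure in $\cT X$ of the tropicalization of Lusztig's totally positive part. We call
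\[
\cT_{\pl}X=W\cdot\cT_{\geq0}X
\]
the \emph{planar part}. For a Grassmannian it consists of the valuated matroids, of arbitrary support, that are valuated positroids for some ordering of the ground set.

We say that $\trop$ is a \emph{fiberwise retraction over} $Z\subset\cT X$ if it has a continuous section $\sigma$ over $Z$ and there is a continuous map $h\colon\trop^{-1}(Z)\times[0,1]\to\trop^{-1}(Z)$ with
\begin{equation}\label{eq:retr}
h(\xi,0)=\xi,\quad h(\xi,1)=\sigma(\trop\xi),\quad \trop h(\xi,r)=\trop\xi,\quad h(\sigma(x),r)=\sigma(x).
\end{equation}
Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $X$ be a Grassmannian $\Gr(d,n)$, more generally a flag variety $\Fl(a,a+1,\ldots,b;n)$, or the complete flag variety of a split semisimple group. Then $\trop$ is a fiberwise retraction over $\cT_{\pl}X$, and $\sigma(x)$ is the unique Shilov boundary point of $\trop^{-1}(x)$. In particular, $\cT_{\pl}X$ is homeomorphic to a closed subset of $X^{\an}$, which is a strong deformation retract of $\trop^{-1}(\cT_{\pl}X)$.
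\end{thm}

For $\Gr(2,n)$ this recovers \cite[Theorem 1.1]{CHW} and adds that all of $\Gr(2,n)^{\an}$ retracts onto the tropical Grassmannian along the fibers. In type $A$, the second theorem says exactly when the hypothesis on the ranks and the restriction to the planar part can be removed.

\begin{thm}\label{thm:class}
Let $X=\Fl(D;n)$, where $\emptyset\neq D\subset\{1,\ldots,n-1\}$.
\begin{enumerate}[(a)]
\item If $D$ consists of consecutive integers or $D=\{1,n-1\}$, then $\trop$ is a fiberwise retraction over $\cT_{\pl}X$. Otherwise it has no continuous section even over $\cT_{\geq0}X$.
\item Suppose that, up to the duality $d\mapsto n-d$, we have $D\subset\{1,2\}$, or $D=\{1,n-1\}$, or $X$ is one of $\Fl(1,2,3;4)$, $\Fl(2,3;5)$, $\Gr(3,6)$. Then $\trop$ is a fiberwise retraction over all of $\cT X$. Otherwise it has no continuous section over $\cT X$.
\end{enumerate}
\end{thm}

Corollary~\ref{cor:minuscule} gives the analogue of (b) for minuscule varieties of all types. We do not classify the remaining flag varieties outside type $A$.

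As in~\cite{CHW}, we describe the coordinate ring of a stratum as a localized Laurent polynomial ring, and we characterize $\sigma(x)$ by maximality in its fiber. Our coordinates come from Deodhar's decomposition~\cite{Deo}. They are related to the Chamber Ansatz and the twist~\cite{MR,GL}, and in type $A$ to Boretsky's extremal Pl\"ucker coordinates~\cite{Bor}. To pass between strata we use vector fields. We extend the Euler fields of each boundary stratum to a neighborhood in such a way that they remain bounded on the skeleton of the cluster tori. This gives the continuity of $\sigma$ and of $h$ at once.

Section~\ref{sec:an} defines $\sigma$ and $h$ on a single fiber and studies their limits. Section~\ref{sec:pos} collects the facts on total positivity that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:section}. Section~\ref{sec:global} treats the varieties with a global section, and Section~\ref{sec:obstr} excludes the others.

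\section{Analytic and tropical flag varieties}\label{sec:an}

We write $\overline\RR=\RR\cup\{-\infty\}$ and $[n]=\{1,\ldots,n\}$. The valuation ring and residue field of a valued field $K'$ are $K'^\circ$ and $\widetilde{K'}$. We fix a complete algebraically closed extension $L|K$ with $|L^*|=\RR_{>0}$. A point of an analytic space is often viewed as a point with values in a complete extension $K'|K$.

\subsection{Tori}
Let $c=(c_1,\ldots,c_m)$ be coordinates on a split torus. The \emph{Gauss point} $\delta(a)$ of $a\in\RR^m$ is the norm $\sum\lambda_\alpha c^\alpha\mapsto\max|\lambda_\alpha|\exp\langle a,\alpha\rangle$. Given a point $\xi$ of the analytic torus, put $z_j=c_j/c_j(\xi)-1$. For a polynomial $f\in K[c]$, expanded as $\sum\lambda_\alpha z^\alpha$, and for $r\in[0,1]$, set
\begin{equation}\label{eq:H}
|f(H(\xi,r))|=\max_\alpha|\lambda_\alpha|r^{|\alpha|}.
\end{equation}
This is Berkovich's homotopy~\cite[\S6.1]{Ber}; see also~\cite[\S3]{DP}. It is continuous because each $\lambda_\alpha$ is the value at $\xi$ of a polynomial over $K$. The expression~\eqref{eq:H} is nondecreasing in $r$, and we have $H(\xi,0)=\xi$ and $H(\xi,1)=\delta(\log|c(\xi)|)$.

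\subsection{Pl\"ucker coordinates}
Let $G$ be a pinned, split, simply connected semisimple group over $\ZZ$, with Borel subgroup $B=TU$, opposite unipotent subgroup $U^-$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $\bar u$ be the standard lift of $u\in W$, and let $v_i$ be a highest weight vector of weight $\omega_i$. For $\gamma=u\omega_i$, the \emph{generalized Pl\"ucker coordinate} $p_\gamma(g)$ is the coefficient of $\bar uv_i$ in $gv_i$; see~\cite{FZ}. It is a regular function on $G/U$.

A nonempty set $D$ of nodes of the Dynkin diagram defines a flag variety $X$. Its coordinates are indexed by the union $\cE$ of the \emph{blocks} $W\omega_i$, $i\in D$. They are functions on a $\GG_m^D$-torsor $\hX\to X$, which is $G/U$ when $X=G/B$. In type $A$, a point of $\hX$ is a flag with a Pl\"ucker vector $(p_I)$ for each of its subspaces. The map
\[
\trop\colon\hX^{\an}\to\overline\RR^{\cE},\qquad \xi\mapsto(\log|p_\gamma(\xi)|)_\gamma
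\]
is proper onto its image $\cT\hX$, because $X$ is projective and no block has a common zero. It induces $\trop\colon X^{\an}\to\cT X=\cT\hX/\RR^D$.

The \emph{support} of $x\in\cT\hX$, or of a point above it, is $S=\{\gamma:x_\gamma\neq-\infty\}$. Let $U_S\subset\hX$ be the affine open set where $p_\gamma\neq0$ for all $\gamma\in S$. The \emph{stratum} $X_S$ is the reduced closed subscheme of $U_S$ on which the other coordinates vanish.

\subsection{Charts}

\begin{definition}
A \emph{chart} for $S$ is a tuple $c=(c_1,\ldots,c_m)$ of Laurent monomials in the $p_\gamma$, $\gamma\in S$, which are algebraically independent on $X_S$, such that each $p_\gamma|_{X_S}$ lies in $K[c^{\pm}]$ and
\[
K[X_S]=K[c^{\pm}][p_\gamma^{-1}:\gamma\in S].
\]
If $x$ has support $S$, then $\log|c|$ has a constant value $a$ on $\trop^{-1}(x)$. The chart is \emph{adapted} to $x$ if $\trop\delta(a)=x$.
\end{definition}

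A chart identifies $X_S$ with an open subset of a torus. If it is adapted to $x$, we put $\sigma(x)=\delta(a)$, and $h(\xi,r)=H(\xi,r)$ for $\xi\in\trop^{-1}(x)$.

\begin{lemma}\label{lem:fiber}
Every $f\in K[X_S]$ attains its maximum over $\trop^{-1}(x)$ at $\sigma(x)$. The points $\sigma(x)$ and $h(\xi,r)$ satisfy~\eqref{eq:retr} and are independent of the adapted chart.
\end{lemma}

\begin{proof}
Write $f$ as a Laurent polynomial in $c$ divided by a monomial in the $p_\gamma$. On the fiber the denominator has constant absolute value, and the numerator is bounded by its Gauss norm. This proves the first claim, which characterizes $\sigma(x)$. The monotonicity of~\eqref{eq:H} gives~\eqref{eq:retr}.

For $\gamma\in S$, no term of the Laurent polynomial $p_\gamma$ exceeds $|p_\gamma(\xi)|$ at $\xi$. Hence
\begin{equation}\label{eq:series}
p_\gamma/p_\gamma(\xi)\in1+(z_1,\ldots,z_m)K'^\circ[\![z]\!].
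\end{equation}
Conversely, the $c_j$ are monomials in the $p_\gamma$. So for $r<1$ the polydisc $|z_j|\leq r$ is the subset of $\hX^{\an}_{K'}$ given by
\begin{equation}\label{eq:ball}
|p_\gamma-p_\gamma(\xi)|\leq r|p_\gamma(\xi)|\qquad\text{for all }\gamma\in\cE.
\end{equation}
This set does not depend on the chart, and $|f(h(\xi,r))|$ is the maximum of $|f|$ on it.
\end{proof}

Call $Z\subset\cT\hX$ \emph{tame} if each of its points has an adapted chart and $h$ is continuous on $\trop^{-1}(Z)\times[0,1]$. Subsets of tame sets are tame, and so are finite unions of closed tame sets. The lifts $\bar u$ permute the $p_\gamma$ up to sign, so $W$-translates of tame sets are tame.

\begin{lemma}\label{lem:descend}
If $Z$ is tame and $\RR^D$-invariant, then $\trop\colon X^{\an}\to\cT X$ is a fiberwise retraction over $Z/\RR^D$.
\end{lemma}

\begin{proof}
Two lifts to $\hX^{\an}$ of a point of $X^{\an}$ differ, over a suitable $K'$, by an element of $\GG_m^D(K')$. This element identifies their polydiscs~\eqref{eq:ball}. Thus $h$ descends to $X^{\an}$ for $r<1$, and by continuity for $r=1$. The descended map is continuous because $\hX\to X$ has local sections. Finally, $\sigma\circ\trop=h(\cdot,1)$ and $\trop$ is a closed surjection, so $\sigma$ is continuous.
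\end{proof}

\begin{definition}
Let $\xi\in\hX^{\an}$ have support $S$. A tangent vector $\theta$ to $X_S$ at $\xi$ is \emph{bounded} if $|\theta p_\gamma|\leq|p_\gamma(\xi)|$ for all $\gamma$. A tuple $c=(c_1,\ldots,c_m)$ of Laurent monomials in the $p_\gamma$, $\gamma\in S$, is \emph{free at} $\xi$ if, for some $K'$, the map $\theta\mapsto(\theta c_j/c_j)_j$ sends the bounded tangent vectors onto $(K'^\circ)^m$.
\end{definition}

By~\eqref{eq:series}, any part of a chart adapted to $\trop\xi$ is free at $\xi$.

\begin{lemma}\label{lem:limit}
Let $(\xi_\nu,r_\nu)\to(\xi,r)$ be a convergent net in $\hX^{\an}\times[0,1]$ such that every $\trop\xi_\nu$ has an adapted chart. Let $c$ be a chart for the support of $\xi$ that is free at every $\xi_\nu$. Then $c$ is adapted to $\trop\xi$, and $h(\xi_\nu,r_\nu)\to h(\xi,r)$.
\end{lemma}

\begin{proof}
Fix $\nu$ and a chart $c'$ adapted to $\trop\xi_\nu$. Put $z'_i=c'_i/c'_i(\xi_\nu)-1$ and $z_j=c_j/c_j(\xi_\nu)-1$. By~\eqref{eq:series}, the $z_j$ are power series in $z'$ over $K'^\circ$ without constant term. By freeness, their linear part is surjective over $K'^\circ$. So they can be completed by some of the $z'_i$ to a coordinate system of $K'^\circ[\![z']\!]$. Such a change of coordinates preserves the norms~\eqref{eq:H} of radius less than one, since neither it nor its inverse increases them. Therefore
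\[
c(h(\xi_\nu,s))=H(c(\xi_\nu),s)
\]
for $s<1$, and by continuity in $s$ also for $s=1$.

As $\trop$ is proper, the net $h(\xi_\nu,r_\nu)$ eventually lies in a compact set. Each of its cluster points $\eta$ satisfies $\trop\eta=\trop\xi$ and $c(\eta)=H(c(\xi),r)$. Taking all $r_\nu$ equal to $1$ shows that $c$ is adapted. In general $\eta=h(\xi,r)$, because $c$ is injective on the analytic stratum.
\end{proof}

\section{The nonnegative tropical flag variety}\label{sec:pos}

For $y\in W$ let $N_y=\bar yU^-\bar y^{-1}$. The open set $\Omega_u=N_u\bar uTU/U$ of $G/U$ is the locus where no $p_{u\omega_i}$ vanishes. Define $t_u\colon\Omega_u\to T$ by $\omega_i(t_u)=p_{u\omega_i}$.

Fix $y$. By the Birkhoff decomposition, a point $g$ of $G/U$ over any field lies in a unique orbit $N_y\bar utU/U$ with $u\in W$ and $t\in T$. Acting on the vectors $v_i$, we see that
\begin{equation}\label{eq:const}
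t_u\text{ is constant, equal to }t,\text{ on }N_y\bar utU/U,
\end{equation}
and that $y^{-1}u\omega_i$ is the highest of the weights $y^{-1}\gamma$ with $\gamma\in W\omega_i$ and $p_\gamma(g)\neq0$. Thus $u$ depends only on $y$ and on the support $S$ of $g$. We write $u=u_S(y)$. If $y\omega_i\in S$, then $u\omega_i=y\omega_i$. Hence $S$ and the set $\{u:g\in\Omega_u\}$, which labels the Gelfand--Serganova stratum of $g$, determine each other.

Take a reduced word for the longest element $w_0$, with prefixes $y_0=1,y_1,\ldots,w_0$. The distinct functions among the $p_{y_k\omega_i}$ form its \emph{cluster}~\cite[\S2]{BFZ}. They are coordinates on an open torus in $G/U$; over an arbitrary field this is a case of Proposition~\ref{prop:chart} below. Let $(G/B)_{>0}$ be Lusztig's totally positive part of the real flag variety~\cite{Lus}, and $(G/B)_{\geq0}$ its closure. We use three known facts.
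\begin{enumerate}[(P1)]
\item The clusters of any two reduced words are connected by mutations. A mutation replaces one variable $f$ by $(M+M')/f$, where $M,M'$ are distinct monomials in the other variables. See~\cite{BZ,BFZ} for simply laced groups and~\cite[\S1.1]{ShW} in general.
\item The real points at which a given cluster is positive map onto $(G/B)_{>0}$~\cite{BZ,FZ}.
\item For $v\leq w$, the intersection of $(G/B)_{\geq0}$ with $(U^-\bar vB\cap U\bar wB)/B$ is a semialgebraic cell of dimension $\ell(w)-\ell(v)$~\cite{Rie}. The support is constant on this cell~\cite[\S7]{TW}.
\end{enumerate}

Let $\Sigma\subset(G/U)_L^{\an}$ be the set of Gauss points of a cluster. At such a point $|M+M'|=\max(|M|,|M'|)$. So a mutation takes Gauss points to Gauss points and acts on their parameters by the tropicalized exchange relation. By (P1), \emph{$\Sigma$ does not depend on the reduced word}.

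\begin{definition}
For a flag variety $X$ of $G$, let $\cT_{\geq0}\hX$ be the closure in $\cT\hX$ of the image of $\Sigma$, and let $\cT_{\geq0}X=\cT_{\geq0}\hX/\RR^D$.
\end{definition}

\begin{lemma}\label{lem:support}
The set $\cT_{\geq0}X$ is the closure of the set of tropicalizations of totally positive flags over the field $\cR$ of real Puiseux series. The support of each of its points is the support, within $\cE$, of a point of $(G/B)_{\geq0}$.
\end{lemma}

\begin{proof}
Each $p_\gamma$ belongs to the cluster of some reduced word. Hence $\log|p_\gamma(\delta(a))|$ is obtained from $a$ by a fixed sequence of tropical exchange relations. The same recursion computes $\log|p_\gamma|$ at a positive $\cR$-point, which proves the first claim. It also computes $\log p_\gamma$ at the real point with cluster $\exp(a)$, up to an error bounded independently of $a$. If $\trop\delta(a_\nu)\to x$ in $\cT\hX$, then any limit point in $(G/B)(\RR)$ of the corresponding real flags has the support of $x$.
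\end{proof}

In type $A$, a flag of consecutive ranks is a limit of totally positive flags if and only if it has nonnegative Pl\"ucker vectors~\cite[Theorem 1.1]{BK}. This holds over $\RR$, and hence over the real closed field $\cR$. So every complete flag over $\cR$ with nonnegative Pl\"ucker vectors gives a point of $\cT_{\geq0}X$, for any $D$. For consecutive $D$, our $\cT_{\geq0}X$ is the nonnegative tropical flag variety of~\cite{BEW}. By~\cite[Theorem A]{BEW}, a vector with finite coordinates belongs to it if and only if
\begin{align}
x_{Jik}+x_{Jjl}&=\max(x_{Jij}+x_{Jkl},\,x_{Jil}+x_{Jjk})&&\text{when }|D|=1,\label{eq:gp}\\
x_{Jj}+x_{Jik}&=\max(x_{Ji}+x_{Jjk},\,x_{Jk}+x_{Jij})&&\text{when }|D|>1.\label{eq:inc}
\end{align}
Here $J\subset[n]$ is any set of suitable size, and $i<j<k<l$, respectively $i<j<k$, lie outside $J$.

\section{A continuous section on the planar part}\label{sec:section}

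\subsection{A criterion for continuity}

\begin{prop}\label{prop:crit}
Let $\Sigma'\subset\hX_L^{\an}$ be a set of points with support $\cE$, and let $Z$ be the closure of $\trop(\Sigma')$ in $\cT\hX$. Suppose that for each support $S$ occurring in $Z$ there are a chart $c$ and vector fields $\theta_1,\ldots,\theta_m$ on $U_S$ such that
\begin{enumerate}[(a)]
\item $|(\theta_jf)(\eta)|\leq|f(\eta)|$ for all $\eta\in\Sigma'$ and $f\in L[U_S]$;
\item $\theta_ic_j=\delta_{ij}c_j$ on $X_S$.
\end{enumerate}
Then $Z$ is tame and the $\theta_j$ are tangent to $X_S$. If $\xi\in\trop^{-1}(Z)$ has support $S$, then $c$ is free at all points of $\trop^{-1}(Z)$ near $\xi$.
\end{prop}

\begin{proof}
Let $x\in Z$ have support $S$. By properness, $x=\trop\eta$ for some $\eta$ in the closure of $\Sigma'$, and (a) persists at $\eta$. Rescale the $c_j$ by elements of $L^*$ so that $|c_j(\eta)|=1$. Let $\mathfrak p\subset\widetilde L[c]$ be the prime ideal of relations among the residues of the $c_j(\eta)$. By (a) and (b) it is stable under each $c_j\,\partial/\partial c_j$. It contains no $c_j$, so it is stable under each $\partial/\partial c_j$. A nonzero element of minimal degree would have vanishing partial derivatives. It would thus be a constant or, in characteristic $p$, a $p$th power, and both are impossible. So $\mathfrak p=0$, which means that $\eta$ is a Gauss point. Hence $c$ is adapted to $x$, and $\eta$ lies above $\sigma(x)$.

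Now let $x'\in Z$ have support $S'\supset S$. Applying the above to $x'$, we see that the fields attached to $S$ satisfy (a) at $\sigma(x')$ for $f\in K[U_S]$. Since $\sigma(x')$ is a norm on $K[X_{S'}]$, they preserve the ideal of functions vanishing on $X_{S'}$, so they are tangent to $X_{S'}$. For any $\xi'$ above $x'$, Lemma~\ref{lem:fiber} gives
\[
|(\theta_jp_\gamma)(\xi')|\leq|(\theta_jp_\gamma)(\sigma(x'))|\leq|p_\gamma(\sigma(x'))|=|p_\gamma(\xi')|.
\]
Thus the $\theta_j$ are bounded at $\xi'$. If $\xi'$ is near $\xi$, then $|\theta_ic_j/c_j-\delta_{ij}|<1$ at $\xi'$ by (b), so $c$ is free at $\xi'$. Lemma~\ref{lem:limit} shows that $h$ is continuous.
\end{proof}

\subsection{The complete flag case}
Let $X=G/B$, and let $S$ be the support of the cell of $(G/B)_{\geq0}$ indexed by $v\leq w$. Fix a reduced word $w=s_{i_1}\cdots s_{i_\ell}$ with prefixes $y_0=1,\ldots,y_\ell=w$, and put $\rho_k=y_{k-1}\alpha_{i_k}$. The positive roots of $N_{y_k}$ are $\rho_1,\ldots,\rho_k$. Set
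\[
u_k=u_S(y_k),\qquad\beta_k=-u_k^{-1}\rho_k,\qquad J=\{k:u_{k-1}\neq u_k\}.
\]
Since $N_1=U^-$ and $N_{w_0}=U$, we have $u_0=v$ and $u_S(w_0)=w$. So $X_S\subset B\bar wB/U\subset\Omega_w$ over any field, and $u_\ell=w$. Choose weights $\lambda_k$ with $\langle\lambda_k,\beta_k^\vee\rangle=1$.

\begin{prop}\label{prop:chart}
For $k\in J$ we have $u_{k-1}=u_ks_{\beta_k}$. The functions $p_{w\omega_i}$, together with $c_k=\lambda_k(t_{u_{k-1}}/t_{u_k})$ for $k\in J$, form a chart for $S$.
\end{prop}

\begin{proof}
We follow Deodhar's induction~\cite{Deo}, keeping track of the torus factor. Let $O\subset B\bar wB/U$ be the locus of points lying in $N_{y_k}\bar u_kTU/U$ for all $k$. It contains $X_S$. In terms of root subgroups $\bx_\rho$, a point of $B\bar wB/U$ is uniquely of the form
\[
g=\bx_{\rho_1}(a_1)\cdots\bx_{\rho_\ell}(a_\ell)\,\bar wtU.
\]
Let $g_k$ be obtained by deleting the first $k$ factors. It lies in the $N_{y_k}$-orbit of $g$, so the $k$th condition involves only $t$ and $a_{k+1},\ldots,a_\ell$. We impose the conditions in decreasing order of $k$.

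Suppose that $g_k=n\bar u_kt_kU$, where $n\in N_{y_k}$ and $t_k\in T$ are regular functions of the parameters chosen so far. The group $N'=N_{y_{k-1}}\cap N_{y_k}$ is normalized by $\bx_{\pm\rho_k}$, and $n\in N'\bx_{\rho_k}(b)$ for a regular function $b$. Take $a=a_k+b$ as the next parameter. Then $g_{k-1}\in N'\bx_{\rho_k}(a)\bar u_kt_kU$, and there are three cases.
\begin{enumerate}[(i)]
\item If $\beta_k<0$, then $\bx_{\rho_k}(a)$ fixes $\bar u_kt_kU$. So $u_{k-1}=u_k$ and $t_{k-1}=t_k$ for every $a$.
\item If $\beta_k>0$ and $a=0$, then again $u_{k-1}=u_k$ and $t_{k-1}=t_k$.
\item If $\beta_k>0$ and $a\neq0$, then $\bx_{-\rho_k}$ fixes $\bar u_kt_kU$. The identity
\[
\begin{pmatrix}1&a\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}
\begin{pmatrix}0&a\\-a^{-1}&0\end{pmatrix}
\begin{pmatrix}1&0\\a^{-1}&1\end{pmatrix}
\]
gives $u_{k-1}=u_ks_{\beta_k}$ and $t_{k-1}=\epsilon\,\beta_k^\vee(a)\,t_k$, with a constant $\epsilon\in T(\ZZ)$.
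\end{enumerate}
The pair $(u_{k-1},u_k)$ dictates the case, and each case expresses $g_{k-1}$ in the required form. If (i) occurs $q$ times, then $O\simeq T\times\GG_m^J\times\mathbb A^q$ over $\ZZ$.

From $k$ to $k-1$, the length of $y_k^{-1}u_k$ changes by $-1$, $+1$ and $0$ in the three cases. It goes from $0$ to $\ell(v)$, so (ii) occurs $\ell(v)+q$ times, and $O$ has relative dimension $\dim T+\ell(w)-\ell(v)-q$. By (P3), $O(\RR)$ contains the preimage of a cell of dimension $\ell(w)-\ell(v)$. Hence $q=0$, and this preimage is Zariski dense in the torus $O_\RR$.

By~\eqref{eq:const} we have $t_k=t_{u_k}(g)$, so the functions in the statement are the coordinates of $O$ up to sign. Each $p_\gamma|_O$ is a Laurent polynomial in them with integer coefficients, and by density it is zero for $\gamma\notin S$. Therefore, over any field, $X_S$ is the open subset of $O$ where $p_\gamma\neq0$ for all $\gamma\in S$.
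\end{proof}

If $S=\cE$, then $w=w_0$ and $u_k=y_k$. In this case the chart differs from the cluster of the reduced word by an invertible monomial transformation.

We next define the vector fields. Let $u\in W$ and let $\mu$ be a coweight. For $g=n\bar utU\in\Omega_u$ with $n\in N_u$, write
\[
\Ad(n)(u\mu)-u\mu=A_++A_-,\qquad A_+\in\Lie(N_u\cap U),\quad A_-\in\Lie(N_u\cap U^-),
\]
and put $\theta_{u,\mu}(g)=A_+\cdot g$. The left-hand side may be computed in the adjoint group, so $\theta_{u,\mu}$ is a vector field on $\Omega_u$ defined over $\ZZ$. It is additive in $\mu$. These fields are modeled on the Hamiltonian fields of the standard Poisson structure, and the next lemma is a form of the log-canonicity of minors; compare~\cite{KZ}.

\begin{lemma}\label{lem:fields}
On the torus $O$ we have
\[
\theta_{u_k,\mu}\log t_{u_j}=
\begin{cases}\mu-u_j^{-1}u_k\mu&\text{if }j\leq k,\\0&\text{if }j\geq k.\end{cases}
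\]
\end{lemma}

\begin{proof}
The right-hand side lies in the coroot lattice. So both sides are defined over $\ZZ$, and we may work in characteristic zero. A point of $O$ has the form $g=n\bar u_ktU$ with $n\in N_{y_k}\cap N_{u_k}$. Hence $A_+\in\Lie(N_{y_k}\cap U)$ and $A_-\in\Lie(N_{y_k}\cap U^-)$. It follows that $A_+\in\Lie N_{y_j}$ for $j\geq k$, and $A_-\in\Lie N_{y_j}$ for $j\leq k$. By~\eqref{eq:const}, the vector $A_+\cdot g$ annihilates $t_{u_j}$ for $j\geq k$, and $A_-\cdot g$ annihilates $t_{u_j}$ for $j\leq k$. Finally,
\[
A_+\cdot g+A_-\cdot g=g\cdot\mu-(u_k\mu)\cdot g.
\]
The derivatives of $\log t_{u_j}$ along $g\cdot\mu$ and $(u_k\mu)\cdot g$ are $\mu$ and $u_j^{-1}u_k\mu$.
\end{proof}

\begin{prop}\label{prop:complete}
The set $\Sigma\subset(G/U)^{\an}_L$ satisfies the hypotheses of Proposition~\ref{prop:crit}. The fields can be taken to be integer combinations of the $\theta_{u_k,\mu}$ and of the fields that scale one block.
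\end{prop}

\begin{proof}
Every $u\in W$ is a prefix of a reduced word for $w_0$. Apply Lemma~\ref{lem:fields} to this word and to the full support. It shows that $\theta_{u,\mu}$ is an integer combination of the Euler fields $f\,\partial/\partial f$ of the corresponding cluster. The same is true of the scaling fields. Since $\Sigma$ consists of Gauss points of this cluster, all these fields satisfy (a), for Laurent polynomials and hence for all rational functions. So do their integer combinations.

By Lemma~\ref{lem:support}, each support in $\cT_{\geq0}\hX$ has the chart of Proposition~\ref{prop:chart}. For $k\in J$ choose $\mu$ with $\langle\beta_k,\mu\rangle=1$. The field $\theta=\theta_{u_k,\mu}$ is regular on $U_S\subset\Omega_{u_k}$. On $X_S$ it annihilates $t_w$ and the $c_j$ with $j>k$, by Lemma~\ref{lem:fields}. Moreover,
\[
\theta c_k/c_k=\langle\lambda_k,\mu-s_{\beta_k}\mu\rangle=\langle\lambda_k,\beta_k^\vee\rangle=1.
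\]
The scaling fields annihilate all $c_k$ and are dual to the $\log p_{w\omega_i}$. Thus the logarithmic derivatives of the chart along these fields form a constant unitriangular integer matrix. Inverting it gives (b).
\end{proof}

\subsection{Consecutive ranks}
Let $G=\mathrm{SL}_n$, with $B$ upper triangular. If $|I|=k$ and $p_I\neq0$ at a flag $F$, let $P_I$ be the projection onto $F_k$ along $\langle e_j:j\notin I\rangle$. Let $\theta_I$ be the vector field given by the action of the strictly upper triangular part of $P_I$. For the fundamental coweight $\omega_k^\vee$ we have $\theta_{u,\omega_k^\vee}=\theta_{u[k]}$. The field $\theta_I$ descends to $\hX$ whenever $k\in D$.

\begin{prop}\label{prop:consec}
For $X=\Fl(a,a+1,\ldots,b;n)$, the image of $\Sigma$ in $\hX_L^{\an}$ satisfies the hypotheses of Proposition~\ref{prop:crit}.
\end{prop}

\begin{proof}
Let $S$ be a support in $\cT_{\geq0}\hX$, and let $I_a,I_b$ be its lexicographically first members of sizes $a,b$. Put $V_m=\langle e_m,\ldots,e_n\rangle$. Complete each flag with support $S$ by the subspaces $F_a\cap V_m$ and $F_b+V_m$, whose dimensions depend only on $S$. Bases adapted to $V_m$ make the relevant minors block triangular. They show that a Pl\"ucker vector of a new subspace $F_k$ is given by $p_I=p_{I'}$, where
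\begin{align*}
I'&=(I_a\cap[m-1])\cup I&&\text{if }F_k=F_a\cap V_m\text{ and }I\subset[m,n],\\
I'&=(I\cap[m-1])\cup(I_b\cap[m,n])&&\text{if }F_k=F_b+V_m\text{ and }I\supset[m,n],
\end{align*}
and by $p_I=0$ for all other $I$. Hence the completed flags have a common support $\widetilde S$. The formula preserves nonnegativity. By Lemma~\ref{lem:support} and the remarks after it, $\widetilde S$ is therefore a support in $\cT_{\geq0}(G/U)$.

The inclusions $F_k\subset V_m$ and $F_k\supset V_m$ can be read off from the support. So every flag with support $\widetilde S$ arises in this way, and
\[
X_{\widetilde S}\simeq X_S\times\GG_m^{[n-1]\smallsetminus D}.
\]
The coordinates of the second factor are $\tau_k=p_I/p_{I'}$, for any $I\in\widetilde S$ of size $k$. Taking $I$ lexicographically first, we see that $\tau_k$ is a ratio of coordinates of $t_{u_0}$. It is thus, up to sign, a character of the torus $O$ attached to $\widetilde S$. The character lattice of $O$ is the direct sum of the span of the $\tau_k$ and the sublattice of degree zero in the blocks outside $D$. A basis $c$ of this sublattice can be written as monomials in the $p_I$, $I\in S$. Taking the part of $K[X_{\widetilde S}]$ of degree zero in those blocks shows that $c$ is a chart for $S$.

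We claim that $\theta_I=\theta_{I'}$ at the points of $X_{\widetilde S}$. First let $k<a$. The nonzero columns of $P_{I'}-P_I$ are the columns of $P_{I'}$ indexed by $i\in I_a\cap[m-1]$. Such a column lies in $F_a$ and vanishes at the elements of $I_a$ smaller than $i$. By the choice of $I_a$, it vanishes at all indices smaller than $i$. So $P_{I'}-P_I$ is lower triangular. For $k>b$, apply the same argument to $F_b^\perp$ and the projections $1-P_I^{\mathsf T}$, with the order of $[n]$ reversed. Again $P_{I'}-P_I$ is lower triangular, and the claim follows.

Propositions~\ref{prop:crit} and~\ref{prop:complete} provide fields tangent to $X_{\widetilde S}$ and dual to the logarithms of $(c,\tau)$. They are integer combinations of the $\theta_I$, $I\in\widetilde S$, and the scaling fields. Replace $\theta_I$ by $\theta_{I'}$ whenever $|I|\notin D$, and omit the scaling fields of blocks outside $D$. The resulting fields descend to $U_S$. They satisfy (a) because each summand does, and those dual to $c$ satisfy (b).
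\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:crit}, \ref{prop:complete} and~\ref{prop:consec}, the closed set $\cT_{\geq0}\hX$ is tame. So is the union of its $W$-translates. Now apply Lemma~\ref{lem:descend}. The maximality in Lemma~\ref{lem:fiber} identifies $\sigma(x)$ as the Shilov boundary of its fiber.
\end{proof}

The proof also shows that $\sigma(\cT_{\geq0}X)$ is the closure in $X^{\an}$ of the image of the cluster skeleton $\Sigma$.

\section{Global sections}\label{sec:global}

We show that $\cT\hX$ is tame in the cases listed in Theorem~\ref{thm:class}(b). Two identifications, both preserving coordinates up to sign, shorten the list. The first is duality. The second is the following.
\begin{equation}\label{eq:twostep}
\parbox{0.85\textwidth}{The torsor over $\Fl(d,d+1;n)$ is the open subset of the cone over $\Gr(d+1,n+1)$ where a fixed element is neither a loop nor a coloop.}
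\end{equation}
Moreover, the torsor over $\Fl(1,n-1;n)$ is a union of strata in the cone over the quadric $\sum_{i=1}^np_iq_i=0$. It remains to treat projective spaces, $\Gr(2,n)$, $\Fl(1,2,3;4)$, these quadrics, and $\Gr(3,6)$. We use throughout that the open stratum $X_{\cE}^{\an}$ is dense in $\hX^{\an}$~\cite[Corollary 3.4.5]{Ber}.

\subsection{The planar cases}

\begin{prop}\label{prop:planar}
If $X$ is a projective space, $\Gr(2,n)$ or $\Fl(1,2,3;4)$, then $\cT_{\pl}X=\cT X$.
\end{prop}

\begin{proof}
The planar part is closed, so it suffices to consider points $x$ with finite coordinates. For projective space there is no condition. A point of $\cT\Gr(2,n)$ is the distance function of a tree~\cite{SS}. It satisfies~\eqref{eq:gp} once the leaves are numbered along a planar drawing.

For $\Fl(1,2,3;4)$, the numbers $x_{[4]\smallsetminus ij}-x_{ij}$ change sign when $ij$ is replaced by its complement. They can therefore be written as $t_i+t_j$. The tropical incidence relations say that each of the assignments
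\[
x_{0i}=x_i\qquad\text{and}\qquad x_{0i}=x_{[4]\smallsetminus i}-t_i
\]
adds a leaf $0$ to the tree with distances $x_{ij}$. The two places of attachment lie on a common path between two leaves. Number these leaves $1$ and $4$, and number the other two in the order in which they branch off the path. Then $0,1,2,3,4$ is a planar order for both five-leaf trees, which gives~\eqref{eq:inc}.
\end{proof}

\subsection{Quadrics and the Grassmannian $\Gr(3,6)$}

\begin{lemma}\label{lem:dense}
Suppose that every point of $\cT\hX$ with finite coordinates has an adapted chart. Suppose also that, whenever a net in $X_{\cE}^{\an}$ converges to $\xi\in\hX^{\an}$, some chart for the support of $\xi$ is free along a subnet. Then $\cT\hX$ is tame.
\end{lemma}

\begin{proof}
By density and Lemma~\ref{lem:limit}, every point has an adapted chart, and $h$ commutes with limits of nets from the dense subset $X_{\cE}^{\an}\times[0,1]$. Since $\hX^{\an}$ is a regular topological space, $h$ is continuous.
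\end{proof}

\begin{prop}\label{prop:quadric}
For the quadric $\sum_{i=1}^np_iq_i=0$ with $n\geq3$, the set $\cT\hX$ is tame.
\end{prop}

\begin{proof}
If $p_1q_1$ is nonzero and is a largest term, then the nonvanishing coordinates other than $q_1$ form an adapted chart. Given a convergent net in the open stratum, we may assume that $p_1q_1$ is a largest term all along it. If $p_1q_1\neq0$ at the limit, the chart there is part of the chart along the net, and so it is free. Otherwise all terms vanish at the limit, and the nonvanishing coordinates form a chart. It contains at most one member of each pair $p_i,q_i$. The bounded fields $p_i\,\partial/\partial p_i-q_i\,\partial/\partial q_i$ show that it is free.
\end{proof}

\begin{prop}\label{prop:36}
For $X=\Gr(3,6)$, the set $\cT\hX$ is tame.
\end{prop}

\begin{proof}
The finite solutions of the tropical three-term Pl\"ucker relations form a fan with seven $S_6$-classes of maximal cones~\cite[\S5]{SS}. Six of the classes occur in the positive part~\cite{BCL}. The remaining one, called EEEE, is represented by the cone $\Gamma$ of all $x$ such that, for some $a\in\RR^6$,
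\[
x_I=\sum_{i\in I}a_i\ \ (I\notin\cK),\qquad x_I\leq\sum_{i\in I}a_i\ \ (I\in\cK),\qquad\text{where }\cK=\{123,145,246,356\}.
\]
Nets over the planar part satisfy the hypothesis of Lemma~\ref{lem:dense}, by Propositions~\ref{prop:crit} and~\ref{prop:consec}. So we need only consider points and nets over $\Gamma$.

Let $C=\{134,234,235,236,245,345\}$. The locus $p_{234}\neq0$ has as coordinates $p_{234}$ and the nine $p_I$ with $|I\cap\{2,3,4\}|=2$. There are three-term relations
\[
p_{124}p_{345}=\pm p_{134}p_{245}\pm p_{145}p_{234},\qquad p_{346}p_{235}=\pm p_{236}p_{345}\pm p_{356}p_{234}.
\]
They identify the locus where $p_I\neq0$ for all $I\in C$ with $\GG_m^C\times\mathbb A^{\cK}$. If a support $S$ contains all triples outside $\cK$, then $C\cup(\cK\cap S)$ is therefore a chart for $S$. Each $p_I$ is homogeneous for the diagonal torus and polynomial in the coordinates indexed by $\cK$. So for $x\in\Gamma$ and $I\notin\cK$, its Gauss norm is at most $\exp(x_I)$. Equality holds because the fiber over $x$ is nonempty. Thus $C\cup\cK$ is adapted to $x$.

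Let $\xi_\nu\to\xi$ be a net over $\Gamma$, with parameters $a^\nu$, and let $M$ be the matroid of $\xi$.

\smallskip\noindent\textbf{Case 1:} $M$ and its dual are simple. Then every line of $M$ has at most three points, so each element lies in at most two nonbases. Suppose that $a^\nu_i-a^\nu_j\to\infty$ along a subnet. At least four of the six pairs $J\subset[6]\smallsetminus\{i,j\}$ satisfy $Ji\notin\cK$. For these, $x^\nu_{Jj}\leq x^\nu_{Ji}-(a^\nu_i-a^\nu_j)\to-\infty$. So $j$ lies in four nonbases, a contradiction. The differences $a_i^\nu-a_j^\nu$ are therefore eventually bounded. As some basis of $M$ lies outside $\cK$, all triples outside $\cK$ are bases. The chart above for $M$ is then part of $C\cup\cK$, so it is free at every $\xi_\nu$.

\smallskip\noindent\textbf{Case 2:} $M$ or its dual is not simple. The complements of the triples in $\cK$ form a permutation of $\cK$, and the stabilizer of $\cK$ is transitive on $[6]$. So we may assume that $6$ is a loop of $M$ or is parallel to an element $i$. Let $\pi$ forget the coordinates containing $6$. Near $\xi$ it maps to the cone over $\Gr(3,5)\simeq\Gr(2,5)$. By Propositions~\ref{prop:planar} and~\ref{prop:crit}, some chart $c$ for $M\smallsetminus6$ is free at $\pi(\xi_\nu)$ along a subnet. If $6$ is a loop, $c$ is a chart for $M$. If $6$ is parallel to $i$, we obtain one by adding a ratio $p_{J6}/p_{Ji}$. Scaling the sixth column is a bounded field that fixes $c$ and scales this ratio. It thus suffices to lift bounded tangent vectors along $\pi$ at $\xi_\nu$.

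After enlarging $K'$ and rescaling columns, we may assume that $a^\nu=0$. Represent $\xi_\nu$ by columns $v_1,\ldots,v_6$ with $(v_2,v_3,v_4)=\operatorname{diag}(p_{234},1,1)$. All entries lie in $K'^\circ$, and a bounded tangent vector at $\pi(\xi_\nu)$ is given by $\dot v_1,\ldots,\dot v_5\in(K'^\circ)^3$. Since $p_{234}$ and $p_{235}$ are units, there is $\dot v_6\in K'^\circ v_2+K'^\circ v_3$ with $\dot p_{246}=\dot p_{356}=0$. All other coordinates containing $6$ are units, so this lift is bounded.
\end{proof}

\section{Obstructions}\label{sec:obstr}

All our negative results come from one observation.

\begin{lemma}\label{lem:obstr}
Let $x\in Z\subset\cT X$. Let $f$ be a Laurent monomial in the coordinates in the support of $x$, of degree zero in each block. Suppose that $x$ is a limit of points of $Z$ on whose fibers $f=1$, and also a limit of points of $Z$ on whose fibers $|f|\neq1$. Then $\trop$ has no continuous section over $Z$.
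\end{lemma}

\begin{proof}
For a continuous section $s$, the function $x'\mapsto|(f-1)(s(x'))|$ is continuous near $x$. It vanishes at points of the first kind and is at least $1$ at points of the second kind.
\end{proof}

\begin{prop}\label{prop:five}
Let $X=\Fl(D;5)$ with $D\supset\{2,4\}$. There is no continuous section over $\cT X$. If $3\notin D$, there is none over $\cT_{\geq0}X$.
\end{prop}

\begin{proof}
Let $F_4$ be the hyperplane $z_1-z_2+z_3-z_4=0$. It contains
\[
b_1=(1,1+t,1+t,1,0)\qquad\text{and}\qquad b_2=(0,0,s,s,1).
\]
For a vector $b_3\in F_4$ with last entry zero, let $F(s,t)$ be the flag $\langle b_1\rangle\subset\langle b_1,b_2\rangle\subset\langle b_1,b_2,b_3\rangle\subset F_4$. Put $x=\trop F(0,0)$ and
\[
f=\frac{p_{25}\,p_{1345}}{p_{15}\,p_{2345}}.
\]
The value of $f$ at $F(s,t)$ is $1+t$.

For $s\neq0$, every flag in the fiber over $\trop F(s,0)$ has $p_{12}=p_{34}=p_{1234}=0$ and $p_{13}\neq0$. Represent its plane by a $2\times5$ matrix with columns $v_i$. The incidence of the plane and the hyperplane reads
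\[
p_{2345}v_1-p_{1345}v_2=p_{1235}v_4-p_{1245}v_3.
\]
The two sides are multiples of the independent vectors $v_1$ and $v_3$, so both vanish. Hence $f=1$ on these fibers, and $\trop F(s,0)\to x$ as $s\to0$.

Over $L$, choose $b_3$ so that its first four entries are units with distinct residues. Then $p_{ij5}$ is a unit at $F(0,0)$, and its absolute value at $F(0,t)$ is $1$ or $|t|$ for $|t|>1$. So $\trop F(0,t)\to x$ as $|t|$ decreases to $1$, while $|f|=|t|\neq1$. Lemma~\ref{lem:obstr} gives the first claim.

If $3\notin D$, the vector $b_3$ does not affect these tropical points. Work over $\cR$ with $s,t\geq0$ and $b_3=e_3+e_4$. All subspaces of $F(s,t)$ then have nonnegative Pl\"ucker vectors, so both families lie in $\cT_{\geq0}X$.
\end{proof}

\begin{prop}\label{prop:seven}
For $X=\Gr(3,7)$ and $X=\Fl(2,3;6)$, there is no continuous section over $\cT X$.
\end{prop}

\begin{proof}
Choose $a_i\in L^\circ$ with general residues, so that all minors in the first six columns of
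\[
\begin{pmatrix}1&1&0&0&1&1&0\\0&0&1&1&1&1&0\\a_1&a_2&a_3&a_4&a_5&a_6&s\end{pmatrix}
\]
are units. Let $x(s)$ be its tropicalization, and put $f=p_{124}p_{356}/(p_{123}p_{456})$. For $s\neq0$, a matrix $(v_1,\ldots,v_7)$ above $x(s)$ has $p_{127}=p_{347}=p_{567}=0$ and $v_7\neq0$. The first two equations make $v_7$ proportional to $p_{123}v_4-p_{124}v_3$, and the third then gives $f=1$.

On the other hand, take six vectors in $(L^\circ)^3$ whose reductions are general subject to the collinearity of the first three, and take $v_7=0$. We can prescribe $|p_{123}|=e^{-\varepsilon}$ for any $\varepsilon>0$. These points have $|f|=e^\varepsilon$, and their tropicalizations tend to $x(0)$ as $\varepsilon\to0$. Lemma~\ref{lem:obstr} applies. The element $1$ is never a loop or a coloop in these examples, so~\eqref{eq:twostep} gives the claim for $\Fl(2,3;6)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
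The positive statements follow from Theorem~\ref{thm:main}, Section~\ref{sec:global} and Lemma~\ref{lem:descend}.

Write $D=\{d_1<\cdots<d_s\}$, $d_0=0$ and $d_{s+1}=n$. Call the sequence of differences $n_j=d_{j+1}-d_j$ the \emph{shape} of $X$. Duality reverses the shape. After an alternating change of signs of the coordinates of $K^n$, it also preserves nonnegativity.

Let $X'$ be obtained by lowering $n_j$ by one, discarding it if it becomes zero. Then $X'$ is the subvariety of $X$ where $F_{d_i}\subset\langle e_1,\ldots,e_{n-1}\rangle$ for $i\leq j$ and $e_n\in F_{d_i}$ for $i>j$. It is cut out by Pl\"ucker coordinates, and the other coordinates restrict to those of $X'$. So $\cT X'\subset\cT X$, and its preimage is $X'^{\an}$. Inserting $e_n$ into a complete flag preserves nonnegativity, so $\cT_{\geq0}X'\subset\cT_{\geq0}X$. Hence sections of either kind restrict from $X$ to $X'$.

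If $D$ is neither consecutive nor $\{1,n-1\}$, then $n_j\geq2$ for some $0<j<s$, and the entries on one side of $n_j$ have sum at least two. Up to duality, the shape can be lowered to $(2,2,1)$ or $(1,1,2,1)$. These are $\Fl(2,4;5)$ and $\Fl(1,2,4;5)$, so Proposition~\ref{prop:five} proves (a).

For (b), it remains to consider the shapes $(a,1,\ldots,1,b)$ that are not listed. Up to duality, one with two entries can be lowered to $(3,4)$, and one with three entries to $(2,1,3)$. These are excluded by Proposition~\ref{prop:seven}. One with at least four entries has $n\geq5$ and can be lowered, up to duality, to $(2,1,1,1)$ or $(1,1,1,1,1)$. These are excluded by Proposition~\ref{prop:five}.
\end{proof}

\begin{corollary}\label{cor:minuscule}
A minuscule variety has a faithful tropicalization in its weight coordinates if and only if it is a projective space, an even-dimensional quadric, $\Gr(2,n)$ or $\Gr(3,6)$. In these cases $\trop$ is a fiberwise retraction.
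\end{corollary}

\begin{proof}
By Theorem~\ref{thm:class} and Proposition~\ref{prop:quadric}, we need only exclude the spinor varieties of type $D_n$ with $n\geq5$, which include those of type $B_{n-1}$, and the minuscule varieties of types $E_6$ and $E_7$.

The spinor variety of type $D_5$ has coordinates $p_\emptyset,p_{ij},p_{ijkl}$ and equations
\[
p_\emptyset p_{ijkl}=p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk},\qquad\sum_j(-1)^jp_{ij}\,p_{[5]\smallsetminus j}=0.
\]
For $p_\emptyset=0$ these are the equations of $\Fl(2,4;5)$. Both families in Proposition~\ref{prop:five} converge before the blocks are rescaled, so Lemma~\ref{lem:obstr} applies to them on the spinor variety.

In each remaining case, a Levi subgroup of type $D_5$ has a half-spin representation as an eigenspace of its connected center. The corresponding coordinate subspace meets the variety in the spinor variety of type $D_5$. A section would restrict to it, which is impossible.
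\end{proof}

\end{document}
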